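# Adaptive Greedy Rejection Sampling by Stacking Boxes

Claude

*Autonomous unpublished manuscript*

**Abstract**—Adaptive greedy rejection sampling (AGRS) selects a sample from a target distribution $Q$ out of candidates drawn from restrictions of a proposal $P$. Flamich and Theis [1] proved that it is correct, bounded the expected logarithm of the accepted index, and showed that its expected runtime is at most $\exp(D_\infty[Q\|P])$, with equality in the non-adaptive case. We give a short, self-contained proof of all three results. Each step draws a uniform point from a box, and the area of the box equals the probability of reaching that step. These two factors cancel, so the accepted point is uniform under the graph of $dQ/dP$. Correctness, codelength and runtime all follow from this picture. The proof needs fewer assumptions, and it lowers the constant in the codelength bound from $1+\ln 2$ to $1+\ln\frac32$.

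## I. Introduction

In one-shot channel simulation, Alice knows a distribution $Q$ and wants Bob to obtain one sample from it. The two share a distribution $P$ and a source of randomness, so they can generate the same list of candidates. Alice then only has to send the position $K$ of a suitable candidate. Greedy rejection sampling (GRS), due to Harsha et al. [2], is a rule for choosing $K$. Flamich and Theis [1] analyzed it on general spaces and introduced its adaptive version, shown in Algorithm 1.

Their analysis is still the one that recent work relies on. Goc and Flamich [3], Flamich and Hill [4], and Bullo et al. [5] all invoke its lemmas or theorems. A 2026 tutorial [6] notes the geometric intuition behind greedy samplers, but leaves out their construction as too technical.

> **Algorithm 1:** AGRS [1]. GRS is the case $B_1=B_2=\dots=\Omega$.
>
> **Input:** target $Q$, proposal $P$, bounds $(B_1,B_2,\dots)$. Write $r=dQ/dP$.
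>
> Set $L_0=0$ and $S_1=1$. For $k=1,2,\dots$:
>
> 1. Draw fresh, independent $X_k\sim P|_{B_k}$ and $U_k\sim\mathcal U(0,1]$.
> 2. If $U_k\le \operatorname{clip}\big(P(B_k)\,(r(X_k)-L_{k-1})/S_k\big)$, return $X_k$ and $k$.
> 3. Set $L_k=L_{k-1}+S_k/P(B_k)$.
> 4. Set $\mathcal H_k=\{r\ge L_k\}$ and $S_{k+1}=Q(\mathcal H_k)-L_kP(\mathcal H_k)$.

*Contributions.* We reprove the three theorems of [1], keeping their numbering.

- **Correctness (Theorem III.1).** One area computation replaces three lemmas and a case distinction. Termination needs no estimate of how fast the survival probability decays.
- **Codelength (Theorem III.2).** The bound is the expectation of one pointwise inequality for the height of the accepted point, and its constant improves.
- **Runtime (Theorem III.3).** The expected runtime is the total area of a stack of boxes of height $\exp(D_\infty[Q\|P])$ and width at most one.

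The only tools are basic integration and Jensen's inequality.

## II. Background

*Notation:* Let $Q\ll P$ be probability measures on any measurable space $\Omega$, and fix a version $r:\Omega\to[0,\infty)$ of $dQ/dP$. We write

$$D_{\mathrm{KL}}[Q\|P]=\int\ln r\,dQ,\qquad r^*=\operatorname*{ess\,sup}_{P}\, r=\exp(D_\infty[Q\|P]),$$

where $r^*=\infty$ is allowed. The measure $P|_B$ is $P$ conditioned on $B$. Further, $t_+=\max\{t,0\}$ and $\operatorname{clip}(t)=\min\{t_+,1\}$. The *area* $|A|$ of a measurable set $A\subseteq\Omega\times(0,\infty)$ is its measure under the product of $P$ and Lebesgue measure. Uniform distributions on such sets are taken with respect to area.

*The Sampler:* Let $K$ be the step at which Algorithm 1 returns, with $K=\infty$ if it never does. The numbers $L_k$ and $S_k$ are deterministic, and line 4 says that

$$S_k=\int (r-L_{k-1})_+\,dP. \tag{1}$$

This also holds for $k=1$. We assume only that the bounds are measurable and satisfy

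$$\{r>L_{k-1}\}\subseteq B_k. \tag{2}$$

The bounds in [1] are nested and contain $\mathcal H_{k-1}$, so they satisfy (2).

By (1) and (2), $S_k>0$ implies $P(B_k)>0$, so step $k$ is well defined whenever $S_k>0$. If the recursion reaches $S_{n+1}=0$, there are only $n$ steps, and we put $S_k=0$ and $L_k=L_n$ for $k>n$. The proof below shows that step $n$ then accepts almost surely.

*Earlier Proofs:* For discrete spaces, Harsha et al. [2] show that the target mass not yet produced decays geometrically at each atom. For general spaces, Flamich and Theis [1] first compute $\mathbb P[K\ge k]$ by integrating the clipped acceptance probability over level sets. They then reduce correctness to the convergence of residual measures, prove the estimate $S_{k+1}\le\exp(-\sum_{n\le k}P(\mathcal H_n)/P(B_n))$, and split into cases according to whether $P(\mathcal H_k)/P(B_k)\to0$. Their runtime theorem uses a fourth lemma, proved by an induction and a separate $\epsilon$-argument.

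Flamich et al. [7] analyze a different variant, whose bounds come from a random partitioning. Samplers of this kind are also treated by Liu and Verdú [8] and in Li's monograph [9]. We were not able to compare our proof with the texts of these last two works.

*Ideas We Borrow:* Viewing rejection sampling as drawing points under a graph is classical [10, Sec. II.3]. It appears in communication protocols [11], and the ziggurat method [12] covers a graph with stacked boxes. Greedy Poisson rejection sampling [13] accepts the first Poisson point under a stretched graph of $r$.

The horizontal slices of AGRS are drawn in [1, Fig. 2B] as an illustration. Goc and Flamich [3] study the entropy of the GRS index through the function $y\mapsto P(r\ge y)$, which is the density of our accepted height.

In the codelength proof, the comparison of $K$ with $r(X_K)/S_K$ and the estimate (7) come from [2], and the index $m_k$ comes from [1]. Absorbing an additive term through the mean of $1/r$ under $Q$ is familiar from [14]. Everything we use from these works is proved below.

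## III. Adaptive Greedy Rejection Sampling as a Stack of Boxes

The idea is to treat the coin $U_k$ as a second coordinate of the candidate. Let $h_k=L_k-L_{k-1}$, so that $h_k=S_k/P(B_k)\ge S_k$ at every step. Define

$$R_k=B_k\times(L_{k-1},L_k],\qquad G_k=\{(x,y): L_{k-1}<y\le r(x)\}.$$

The box $R_k$ has width $P(B_k)$ and height $h_k$. The set $G=G_1$ is the region under the graph of $r$ and has area $1$. The set $G_k$ is the part of $G$ above the first $k-1$ boxes. From (1) and (2), respectively,

$$|G_k|=S_k=|R_k|,\qquad G\cap R_k=G_k\setminus G_{k+1}. \tag{3}$$

Draw the randomness for all steps in advance, and put

$$Y_k=L_{k-1}+U_kh_k,\qquad Z_k=(X_k,Y_k).$$

The points $Z_k$ are independent, and $Z_k$ is uniform on $R_k$. Since $0<U_k\le1$, clipping does not affect the test in line 2, which therefore reads $Y_k\le r(X_k)$. Thus *AGRS draws one uniform point from each box in turn, and stops at the first point that lies in $G$.*

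**Theorem III.1.** $\mathbb P[K<\infty]=1$ *and* $X_K\sim Q$.

*Proof.* We identify the law of the whole accepted point.

**Lemma III.1.** *We have $\mathbb P[K\ge k]=S_k$ for all $k$, and $S_k\to0$. The point $Z_K$ is uniform on $G$.*

*Proof.* By (3), the point $Z_k$ misses $G$ with probability $1-(S_k-S_{k+1})/S_k=S_{k+1}/S_k$. The product of these probabilities telescopes, giving $\mathbb P[K\ge k]=S_k$. Hence, for measurable $A\subseteq G$,

$$\mathbb P[K=k,\ Z_k\in A]=S_k\cdot\frac{|A\cap R_k|}{|R_k|}=|A\cap R_k|. \tag{4}$$

By (3), the part of $G$ that no box covers is $G_\infty=\bigcap_kG_k$, and its area is $s=\lim_k S_k$. If $s$ were positive, every box would have height at least $s$. Then $L_k\to\infty$ and $G_\infty$ would be empty, a contradiction. So $s=0$, and summing (4) over the disjoint boxes gives

$$\mathbb P[K<\infty,\ Z_K\in A]=|A|. \qquad\square$$

Taking $A=G$ gives $\mathbb P[K<\infty]=1$. Taking $A=\{(x,y)\in G:x\in E\}$ for a measurable $E\subseteq\Omega$ gives $\mathbb P[X_K\in E]=\int_Er\,dP=Q(E)$. $\blacksquare$

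The codelength bound holds because the accepted point lies above $K-1$ boxes.

**Theorem III.2.** *Suppose that $D_{\mathrm{KL}}[Q\|P]<\infty$, and let $m_k$ minimize $S_n/P(B_n)$ over $1\le n\le k$. Then*

$$\mathbb E[\ln K]\le D_{\mathrm{KL}}[Q\|P]+\mathbb E[\ln P(B_{m_K})]+1+\ln\tfrac32 .$$

*For GRS, this reads $\mathbb E[\ln K]\le D_{\mathrm{KL}}[Q\|P]+1+\ln\frac32$.*

*Proof.* Write $(X,Y)=Z_K$ and $m=m_K$. We have $Y\ge h_1+\dots+h_{K-1}\ge(K-1)h_m$. Also $h_1\ge h_m$ and $S_m\ge S_K$. Therefore

$$h_1+Y\ \ge\ Kh_m\ \ge\ KS_K/P(B_m).$$

Since $r(X)\ge Y>0$, taking logarithms gives

$$\ln K+\ln\frac1{P(B_m)}\ \le\ \ln r(X)+\ln\frac{h_1+Y}{r(X)}+\ln\frac1{S_K}. \tag{5}$$

The first term on the right has mean $D_{\mathrm{KL}}[Q\|P]$, because $X\sim Q$.

For the second term, $(X,Y)$ is uniform on $G$ and $h_1=1/P(B_1)$, so

$$\mathbb E\left[\frac{h_1+Y}{r(X)}\right]=\int_{\{r>0\}}\Big(h_1+\frac r2\Big)\,dP=\frac{P(r>0)}{P(B_1)}+\frac12\le\frac32, \tag{6}$$

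where the last step uses (2). By Jensen's inequality, the second term has mean at most $\ln\frac32$.

For the third term, $\ln(1/t)$ is decreasing in $t$, so

$$\mathbb E\left[\ln\frac1{S_K}\right]=\sum_{k:\,S_k>0}(S_k-S_{k+1})\ln\frac1{S_k}\le\int_0^1\ln\frac1t\,dt=1. \tag{7}$$

Now take expectations in (5). Both terms on the left are nonnegative, so both have finite mean, and we may move the second one to the right. $\blacksquare$

The runtime bound holds because the stack is exactly as tall as the graph.

**Theorem III.3.** $\mathbb E[K]\le\exp(D_\infty[Q\|P])$. *For GRS the two sides are equal, whether finite or infinite.*

*Proof.* Let $L=\lim_kL_k$. At every step, (1) and (2) give

$$P(B_k)(L_k-L_{k-1})=S_k\le P(B_k)(r^*-L_{k-1}),$$

so $L\le r^*$. Conversely, $\int(r-L)_+\,dP\le S_k\to0$, so $r^*\le L$. By Lemma III.1,

$$\mathbb E[K]=\sum_kS_k\le\sum_kh_k=L=r^*.$$

For GRS we have $h_k=S_k$, so equality holds. $\blacksquare$

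## IV. Discussion and Future Work

We derived the correctness, codelength and runtime theorems of [1] from the two identities in (3). The second coordinate removes the clipping and the level-set computations. The observation that an uncovered region of positive area would have to be empty replaces the residual measures, the exponential estimate and the case distinction.

The proof does not need nested bounds or a topology on $\Omega$, and only Theorem III.2 needs finite relative entropy. It also treats two boundary cases without extra work. First, inequality (5) holds when $K=1$, whereas the corresponding pointwise inequality in [1] is derived only for $k\ge2$. Second, Theorem III.3 includes $r^*=\infty$, whereas the lower bound on $\lim_kL_k$ in [1] is written for finite $r^*$.

We do not claim that the constant $1+\ln\frac32$ is optimal. We have also not addressed the conjectures of [1] about their bounds for one-dimensional Gaussians. The identity $\mathbb E[K]=\sum_k|R_k|$ may help with the runtime conjecture, since it turns that question into one about the total area of a particular stack of boxes.
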